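\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Negative energy without blow-up for 4NLS]{Negative energy does not imply blow-up for the fourth order nonlinear Schr\"odinger equation in the mass critical and supercritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions with negative energy of
$$
i\partial_t\psi-\gamma\Delta^2\psi+\mu\Delta\psi+|\psi|^{2\sigma}\psi=0,\quad (t,x)\in\R\times\R^N,
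$$
where $\gamma>0$, $\mu\ge0$ and $\sigma N\ge4$. Radial ones are known to blow up when $N\ge2$, and it has been an open problem to remove the symmetry assumption. We show that it cannot be removed. In every dimension, for the mass critical power and for all slightly supercritical powers, there are exponentially localized travelling waves with negative energy. When $N\le3$, we also find bounded solutions with negative energy which exist for all positive times and are invariant under any prescribed finite subgroup of $O(N)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the blow-up problem for the fourth order nonlinear Schr\"odinger equation
\begin{equation}\label{4nls}
i\partial_t\psi-\gamma\Delta^2\psi+\mu\Delta\psi+|\psi|^{2\sigma}\psi=0,\quad \psi(0)=\psi_0\in H^2(\R^N).
\end{equation}
We take $N\ge1$, $\gamma>0$, $\mu\ge0$ and $4\le\sigma N<4^*:=4N/(N-4)^+$. Both the biharmonic equation ($\mu=0$) and the mixed dispersion equation ($\mu=1$) are included. The problem is locally well-posed \cite{Pa}. The flow preserves the mass $\|u\|_2^2$, the momentum $P(u):=\Im\int\bar u\nabla u$ and the energy
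$$
E(u):=\frac\gamma2\|\Delta u\|_2^2+\frac\mu2\|\nabla u\|_2^2-\frac1{2\sigma+2}\|u\|_{2\sigma+2}^{2\sigma+2}.
$$
The power $\sigma N=4$ is mass critical. In that case $E$ takes negative values on $\{\|u\|_2^2=c\}$ exactly when $c$ exceeds a critical mass $c_N^*$, which is given by the best Gagliardo--Nirenberg constant, see \cite[Theorem 1.2]{BCGJ}.

For the second order NLS with a mass critical or supercritical power, the basic fact about singularities is Glassey's theorem \cite{Gl}: negative energy and finite variance imply blow-up in finite time. No symmetry is involved. Finite variance can be traded for radial symmetry \cite{OT}, and in some cases both can be dropped, see \cite{Ya}.

Equation \eqref{4nls} goes back to Karpman and Shagalov \cite{KS}. Its singular solutions were first found numerically \cite{FIP,BFM}. The first proof of their existence is due to Boulenger and Lenzmann \cite{BL}. They showed that, for $N\ge2$ and $\sigma\le4$, every \emph{radial} solution with negative energy blows up in finite time, with the possible exception of the case $\sigma N=4$, $\mu=0$. That case was recently settled by L.~Dinh \cite{DiL}. Bonheure, Casteras, Gou and Jeanjean \cite{BCGJ} described the dynamics below the ground state level $\Gamma(c)>0$ at mass $c$ by means of the functional
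$$
Q(u):=\gamma\|\Delta u\|_2^2+\frac\mu2\|\nabla u\|_2^2-\frac{\sigma N}{2(2\sigma+2)}\|u\|_{2\sigma+2}^{2\sigma+2}.
$$
If $E(\psi_0)<\Gamma(c)$ and $Q(\psi_0)>0$, the solution is global. If $E(\psi_0)<\Gamma(c)$, $Q(\psi_0)<0$, $N\ge2$ and $\psi_0$ is radial, it blows up in finite or infinite time. See also \cite{BCGJ2,DiV}. Whether radial symmetry is needed in these blow-up results has remained open. The question is raised for instance in \cite{Xu} and in \cite[Remark 1.4]{DiL}. Symmetry is not needed if the critical nonlinearity carries a weight which decays at infinity \cite{ND}.

We prove that the analogue of Glassey's theorem for \eqref{4nls} is false in every dimension. The counterexamples are travelling waves $\psi(t,x)=e^{i\omega t}u(x-vt)$, with $\omega\in\R$ and $v\in\R^N$. Their profiles solve
\begin{equation}\label{tw}
\gamma\Delta^2u-\mu\Delta u+iv\cdot\nabla u+\omega u=|u|^{2\sigma}u,\quad u\in H^2(\R^N).
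\end{equation}

\begin{thm}\label{main}
Let $N\ge1$. There exists $\sigma_N>4/N$ with the following property. If $4/N\le\sigma<\sigma_N$, $\gamma>0$ and $\mu\ge0$, then for every large $\omega$ there are $v\ne0$ and a solution $u_\omega$ of \eqref{tw} such that
$$
E(u_\omega)<0 .
$$
The function $u_\omega$ and its derivatives of order at most three decay exponentially. Moreover,
\begin{enumerate}[(i)]
\item $E(u_\omega)\to-\infty$ as $\omega\to\infty$;
\item if $\sigma N=4$, the mass of $u_\omega$ can be taken as close to $2c_N^*$ as we wish, and if $\sigma N>4$, it tends to $0$ as $\omega\to\infty$;
\item if $N\ne3$, then $u_\omega$ can be taken cylindrically symmetric about the axis $\R v$.
\end{enumerate}
\end{thm}

These solutions are global and have constant $H^2$ norm. Thus the radial assumption in \cite{BL,DiL} cannot be replaced by finite variance, nor by exponential decay. They also satisfy $E<\Gamma(c)$ and $Q<0$, see \eqref{EQ}. Hence the dichotomy below the ground state level fails for general data.

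By (iii), the blow-up criteria stated in \cite[Theorems 1.1 and 1.2]{Gou} for cylindrically symmetric data in dimensions $N\ge4$ cannot hold for $\sigma<\sigma_N$. There is no conflict with the virial inequality of \cite{Gou}. Its weight is not truncated along the axis, so that, unlike in \cite{BL}, the virial is not controlled by the $H^2$ norm. Along our waves it tends to $-\infty$ simply because the solution moves.

One may hope to save the criterion by imposing zero momentum, or a discrete symmetry. Our second result rules this out.

\begin{thm}\label{multi}
Let $1\le N\le3$, $4/N\le\sigma<\sigma_N$, $\gamma>0$ and $\mu\ge0$. For every finite subgroup $\mathcal R$ of $O(N)$, equation \eqref{4nls} has a bounded, $\mathcal R$-invariant solution $\psi\in C([0,\infty);H^2(\R^N))$ with negative energy.
\end{thm}

For $\mathcal R=\{\pm I\}$ the solution is even, so that $P(\psi)=0$. In particular the radial theorems of \cite{BL,DiL} do not extend to $N=1$. On the other hand, some upper bound on $\sigma$ is necessary in Theorem \ref{main}.

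\begin{prop}\label{none}
If $9/2\le\sigma N<4^*$, every nontrivial solution of \eqref{tw} has positive energy.
\end{prop}

We now explain the proof of Theorem \ref{main} when $\sigma N=4$ and $\mu=0$. A travelling wave then satisfies $8E(u)=v\cdot P(u)$, so we look for a wave that moves against its own momentum. Galilean invariance forbids this for the second order NLS. Our waves consist of two distant ground states with a phase difference $\pi/2$. Ground states have oscillating tails. In the region where the tails overlap, the mass current and the mean momentum density are oscillating functions of the distance between the bumps, and they are a quarter of a period apart. At the distances where the current vanishes, the pair is at rest and yet it carries momentum. It remains to give it a small velocity in the opposite direction.

Bound states held together by oscillating tails are familiar in optics \cite{ABK}. Real valued ones are studied for $N=1$ in \cite{PA,BGBK}, and pairs in phase quadrature were observed for the complex Ginzburg--Landau equation \cite{AAS}. The usual gluing methods require the ground state to be nondegenerate. We use neither nondegeneracy nor uniqueness. Instead, we locally maximize the \emph{second} eigenvalue of a Birman--Schwinger operator over a set of double well potentials. The idea of solving a nonlinear equation by optimizing a second eigenvalue is taken from Ammann and Humbert \cite{AH}. In our setting the maximum lies near a crossing of the even and odd eigenvalues. The velocity pushes these two eigenvalues apart, and this gives the sign of $v\cdot P$. The one delicate fact that we need about ground states is that the complex amplitude of their tails has a continuous argument, see Proposition \ref{phase}.

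We do not know the best value of $\sigma_N$. Nor do we know whether, for $\sigma N=4$, negative energy forces blow-up when the mass is less than $2c_N^*$.

The paper is organized as follows. Section \ref{prelim} contains preliminary results and the proof of Proposition \ref{none}. Section \ref{ground} deals with ground states, and Section \ref{well} with the spectrum of a double well. Theorems \ref{main} and \ref{multi} are proved in Sections \ref{existence} and \ref{dispersive}. Two lemmas on ground states, for $N\ge5$ and for $N=3$, are proved in the Appendix.

\begin{notation}
We write $x=(x_1,x')$, $\la f,g\ra=\int\bar fg$ and $\|u\|^2=\|\Delta u\|_2^2+\|u\|_2^2$. Integrals are over $\R^N$ unless indicated otherwise. The Fourier transform is unitary.
\end{notation}

\section{Preliminary results and proof of Proposition \ref{none}}\label{prelim}

\begin{lem}\label{pohozaev}
If $u$ solves \eqref{tw}, then $4Q(u)=v\cdot P(u)$ and $\|u\|_2^2\,v=\int(4\gamma|\xi|^2+2\mu)\xi|\hat u|^2\,d\xi$. In particular,
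\begin{equation}\label{EQ}
2\sigma N\,E(u)=v\cdot P(u)+(\sigma N-4)\gamma\|\Delta u\|_2^2+(\sigma N-2)\mu\|\nabla u\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Elliptic regularity gives $u\in H^4$. Let $\chi\in C_c^\infty$ be equal to $1$ near $0$. Multiply \eqref{tw} by $\chi(x/R)(x\cdot\nabla\bar u+\frac N2\bar u)$, integrate, take the real part and let $R\to\infty$. This gives the first identity. The multiplier $\chi(x/R)x_j\bar u$ and the imaginary part give the second. Formula \eqref{EQ} follows by computing $2\sigma NE-4Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{none}]
Let $k=P(u)/\|u\|_2^2$, so that $\int(\xi-k)|\hat u|^2=0$. Since $(\xi\cdot k)^2\le|\xi|^2|k|^2$, we have
$$
\big(|\xi|^2+4\xi\cdot k-8|k|^2\big)^2\le|\xi|^4+8|\xi|^2\xi\cdot k-64|k|^2(\xi-k)\cdot k .
$$
Integrating against $|\hat u|^2$ yields $8\int|\xi|^2\xi\cdot k\,|\hat u|^2>-\|\Delta u\|_2^2$. By Lemma \ref{pohozaev}, it follows that $v\cdot P(u)>-\frac\gamma2\|\Delta u\|_2^2$. We conclude with \eqref{EQ}.
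\end{proof}

From now on we set
$$
L=\Delta^2+1,\quad p=2+\frac8N,\quad q=\frac p{p-2},\quad a=\frac1{\sqrt2},\quad \kappa=a(1+i),\quad \eta=\frac{\min\{1,p-2\}}4,\quad b=a-\frac\eta4 .
$$
Note that $\kappa^2=i$ and $(p-2)b>2\eta$. Let $G$ be the kernel of $L^{-1}$. It is minus the imaginary part of the Bessel kernel of $(-\Delta+\kappa^2)^{-1}$. Therefore there is a complex number $c_N\ne0$ such that, as $r=|x|\to\infty$,
\begin{equation}\label{Gasym}
G^{(j)}(r)=\Re\big[(-\kappa)^jY(r)\big]+O(|Y(r)|/r),\qquad Y(r):=c_Nr^{-\frac{N-1}2}e^{-\kappa r}.
\end{equation}
Differentiating the kernel $\omega^{N/4-1}G(\omega^{1/4}x)$ of $(\Delta^2+\omega)^{-1}$ at $\omega=1$, we see that the kernel of $L^{-2}$ is $G_2=(1-\frac N4)G-\frac14x\cdot\nabla G$. Hence
\begin{equation}\label{G2asym}
G_2'(r)=\frac r4\Im Y(r)+O(|Y(r)|).
\end{equation}
The function $\partial_1G_2$ and the derivatives of $G$ of order at most three are finite in the norm
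$$
\|k\|_*:=\|e^{b|x|}k\|_1+\|e^{b|x|}k\|_{1+1/N}.
$$
We shall use the antisymmetric operator $D$ and the amplitude $A$ given by
$$
D:=\partial_1L^{-2},\qquad A(g):=\int e^{\kappa x_1}g(x)\,dx .
$$

\begin{lem}\label{far}
Let $g$ be real with $|g|\le Ce^{-(a+\eta/2)|x|}$. As $r\to\infty$, uniformly in $g$ for fixed $C$,
\begin{align*}
(G*g)(re_1)&=\Re[Y(r)A(g)]+o(|Y(r)|),\\
(\partial_1G*g)(re_1)&=-\Re[\kappa Y(r)A(g)]+o(|Y(r)|),\\
(Dg)(re_1)&=\tfrac r4\Im[Y(r)A(g)]+o(r|Y(r)|).
\end{align*}
\end{lem}

\begin{proof}
For $|y|\le r/2$ we have $|Y(|re_1-y|)/Y(r)|\le Ce^{a|y|}$, and this quotient tends pointwise to $e^{\kappa y_1}$. By \eqref{Gasym}, \eqref{G2asym} and dominated convergence, this region gives the main terms. For $|y|>r/2$ we have $|g(y)|\le Ce^{-(b+3\eta/8)r}e^{b|re_1-y|}$. Since the kernels have finite norm $\|\cdot\|_*$, that region contributes $O(e^{-(a+\eta/8)r})$.
\end{proof}

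\begin{lem}\label{decay}
Let $z\in\R^N$ and $\rho(x)=\min\{|x|,|x-z|\}$. Assume that $\|w\|_2+\|k\|_*\le C$ and
$$
|w|\le|k|*\big(e^{-\eta\rho}|w|+e^{-b\rho}\big).
$$
Then $|w|\le C'e^{-b\rho}$, where $C'$ depends only on $C$ and $N$.
\end{lem}

\begin{proof}
Finitely many applications of Young's inequality bound $w$ in $L^\infty$. Since $\rho$ is $1$-Lipschitz, a bound $|w|\le Ce^{-t\rho}$ with $t\ge0$ implies $|w|\le Ce^{-\min\{t+\eta,b\}\rho}$. We iterate this finitely many times.
\end{proof}

\section{Some properties of the ground states}\label{ground}

Let $S=\inf\|w\|^2/\|w\|_p^2$, the infimum being taken over real $w\in H^2\setminus\{0\}$. A \emph{ground state} is a real minimizer $\ph$, normalized so that
$$
L\ph=f_\ph:=|\ph|^{p-2}\ph .
$$
We denote by $\mathcal G\subset H^2$ the set of ground states. By concentration-compactness \cite{Li}, it is nonempty and compact up to translations. Optimizing over dilations shows that its elements are optimizers of the Gagliardo--Nirenberg inequality. Together with the Pohozaev identity, this gives
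\begin{equation}\label{BM}
\|\ph\|^2=\|\ph\|_p^p=B:=S^q,\qquad
\|\ph\|_2^2=M:=\frac{4B}{N+4}=\inf_{w\ne0}\Big(\frac{N+4}N\frac{\|\Delta w\|_2^2}{\|w\|_p^p}\Big)^{\frac N4}\|w\|_2^2 .
\end{equation}
The critical mass is $c_N^*=\gamma^{N/4}M$.

\begin{lem}\label{gsdecay}
Ground states are of class $C^5$. They and their derivatives of order at most four are $O(e^{-b|x|})$, uniformly on compact subsets of $\mathcal G$.
\end{lem}

\begin{proof}
Elliptic regularity gives the smoothness and a uniform $C^1$ bound. So $\ph(x)\to0$ at infinity, uniformly on compact subsets of $\mathcal G$. The weight $m_j=\min\{e^{b|x|},j\}$ satisfies $m_j(x)\le e^{b|x-y|}m_j(y)$. From $\ph=G*f_\ph$ we get
$$
\|m_j\ph\|_\infty\le\|G\|_*\|m_jf_\ph\|_\infty\le C+\tfrac12\|m_j\ph\|_\infty .
$$
We let $j\to\infty$. The derivatives are estimated by differentiating $G*f_\ph$.
\end{proof}

For a bounded potential $U\ge0$ with exponential decay, we set
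$$
\lambda(U):=\max_{w\in H^2\setminus\{0\}}\frac{\int U|w|^2}{\|w\|^2},\qquad J(U):=\lambda(U)-\frac1{qB}\int U^q .
$$

\begin{lem}\label{simple}
We have $J(U)\le1-1/q$, with equality if and only if $U=|\ph|^{p-2}$ for some $\ph\in\mathcal G$. In that case $\lambda(U)=1$, and the only maximizers for $\lambda(U)$ are the multiples of $\ph$.
\end{lem}

\begin{proof}
It is enough to consider real $w$. H\"older's inequality gives $\lambda(U)\le t:=\|U\|_q/S$. So $J(U)\le t-t^q/q\le1-1/q$. Equality means that $t=1$, that each maximizer $w$ is a minimizer for $S$, and that $U^q$ is proportional to $|w|^p$. This proves the first assertion. If $U=|\ph|^{p-2}$ and $w$ is a maximizer, then $w+\ph$ is a maximizer or zero. Thus $w^2$ and $(w+\ph)^2$ are multiples of $\ph^2$. Hence so is $w\ph$, and $w$ is a multiple of $\ph$.
\end{proof}

\begin{prop}\label{phase}
We have $A(f_\ph)\ne0$ for all $\ph\in\mathcal G$. Moreover there is a continuous function $\Theta:\mathcal G\to\R$ such that $\Theta(-\ph)=\Theta(\ph)$ and
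$$
A(f_\ph)^2=|A(f_\ph)|^2e^{i\Theta(\ph)}.
$$
\end{prop}

\begin{proof}
By Lemma \ref{gsdecay}, $A(f_\ph)$ is continuous on $\mathcal G$. The case $N=3$ is Lemma \ref{three}. If $N\ne3$, every ground state is radial about some point. For $N\ge5$ this is Lemma \ref{radial}. For $N=1,2,4$ it follows from a theorem of Lenzmann and Sok \cite[Theorem 2]{LS}: when the subcritical exponent $p$ is an even integer, every Gagliardo--Nirenberg optimizer is radial up to translation. Let then $\ph=\ph(r)$ be a radial ground state.

\medskip
\noindent{\bf Claim 1:} $A(f_\ph)\ne0$. The functions $w_1=r^{(N-1)/2}\ph$ and $w_2=r^{(N-1)/2}\Delta\ph$ satisfy
$$
w_1''=w_2+cr^{-2}w_1,\qquad w_2''=-w_1+|\ph|^{p-2}w_1+cr^{-2}w_2,
$$
where $c=(N-1)(N-3)/4$. This is an integrable perturbation of a system with constant coefficients and simple exponents $\pm\kappa$, $\pm\bar\kappa$. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, it has a basis of solutions with $w_1=e^{\nu r}(1+o(1))$, where $\nu$ runs over these exponents. So no nontrivial solution has $w_1=o(e^{-ar})$. The claim follows from Lemma \ref{far}.

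\medskip
\noindent{\bf Claim 2:} $(\ph(r),\ph'(r))\ne(0,0)$ for all $r\ge0$. Suppose that both vanish at some $r>0$. Then $w=\ph\mathbf 1_{\{|x|<r\}}$ belongs to $H^2$, and testing the equation with $w$ gives $\|w\|^2=\int|\ph|^{p-2}w^2$. By Lemma \ref{simple}, $w$ is a multiple of $\ph$. So $\ph$ vanishes on an interval, which contradicts uniqueness for the radial ODE. For $N=1$, the same argument on a half-line covers $r=0$. For $N\ge2$, let
$$
I(r)=\ph'(\Delta\ph)'-\tfrac12(\Delta\ph)^2+\tfrac12\ph^2-\tfrac1p|\ph|^p,\qquad h=\ph'/r .
$$
We have $\Delta\ph=Nh+rh'$, and the equation gives $I'=-2(N-1)h(\Delta\ph)'$. Integrating by parts over $(0,\infty)$, we find
$$
\frac12\ph(0)^2-\frac1p|\ph(0)|^p=-\frac{N(N-2)}2h(0)^2-2(N-1)\int_0^\infty rh'^2\,dr<0 .
$$
Thus $\ph(0)\ne0$.

\medskip
\noindent{\bf Conclusion.} Let $\mathcal G_{rad}$ be the compact set of ground states that are radial about $0$ and positive at $0$. By Claim 2, the continuous function $\zeta(\ph,r)=\ph'(r)+\bar\kappa\ph(r)$ has no zero in $\mathcal G_{rad}\times[0,\infty)$. Its argument at $r=0$ is $-\pi/4$. By homotopy lifting, it has a continuous argument on the whole set. Lemma \ref{far} shows that
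$$
\frac{\zeta(\ph,r)}{-iaY(r)}\to A(f_\ph)\quad\text{as }r\to\infty,
$$
uniformly on $\mathcal G_{rad}$. By Claim 1, $A(f_\ph)$ therefore has a continuous argument $\vartheta(\ph)$ on $\mathcal G_{rad}$. Every ground state can be written in a unique way as $\pm\ph(\cdot-z)$ with $\ph\in\mathcal G_{rad}$. The point $z$ is its centre of mass, so $z$ and $\ph$ depend continuously on it. We set $\Theta(\pm\ph(\cdot-z))=2\vartheta(\ph)+2az_1$.
\end{proof}

In every dimension, continuity in $z$ implies that $\Theta(\ph(\cdot-z))=\Theta(\ph)+2az_1$. Consequently the set
$$
\mathcal G_0:=\Big\{\ph\in\mathcal G:\ \Theta(\ph)=\frac\pi2,\ \int x'\ph^2=0\Big\}
$$
is nonempty and compact. By Lemma \ref{gsdecay}, we can fix $W(x)=C_0e^{-\eta|x|}$ such that
\begin{equation}\label{W}
|\ph|^{p-2}\le W/2\quad\text{for all }\ph\in\mathcal G_0 .
\end{equation}

\section{The spectrum of a double well}\label{well}

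Let $\mathcal V=\{U:0\le U\le W\}$, with the weak topology of $L^2$. It is convex, compact and metrizable. The number $\lambda(U)$ is the largest eigenvalue of the compact operator
$$
K(U):=\sqrt U\,L^{-1}\sqrt U
$$
on $L^2$. This operator has the same nonzero eigenvalues as $L^{-1/2}UL^{-1/2}$. The latter is norm continuous in $U\in\mathcal V$, because $H^2$ embeds compactly in $L^2(W\,dx)$. In particular $J$ is upper semicontinuous, and the set $\mathcal K=\{U\in\mathcal V:J(U)=1-1/q\}$ is compact.

By Lemma \ref{simple}, $\lambda(U)$ is simple for $U$ near $\mathcal K$. For such $U$, let $h_U$ be a real normalized eigenfunction and put
$$
g_U:=\sqrt U\,h_U,\qquad w_U:=L^{-1}g_U,\qquad Z(U):=A(g_U)^2 .
$$
Then $\lambda(U)^{-1/2}L^{1/2}w_U$ is the normalized top eigenfunction of $L^{-1/2}UL^{-1/2}$. So $w_U\in H^2$ is continuous in $U$, up to sign. Since $g_U=Uw_U/\lambda(U)$, Lemma \ref{decay} gives
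\begin{equation}\label{gU}
|w_U|\le Ce^{-b|x|},\qquad|g_U|\le Ce^{-(b+\eta)|x|}.
\end{equation}
It follows that $Z$ is continuous. If $U=|\ph|^{p-2}\in\mathcal K$, then $w_U=\pm\ph/\sqrt B$ and $Z(U)=A(f_\ph)^2/B$. We may thus regard $\Theta$ as a continuous argument of $Z$ on $\mathcal K$.

The set $\mathcal K_0=\{U\in\mathcal K:\Theta=\pi/2\}$ is compact, and it is nonempty by \eqref{W}. We fix $\delta>0$ and a compact neighbourhood $\mathcal N$ of $\mathcal K_0$ in $\mathcal V$ such that, for all $U\in\mathcal N$,
\begin{enumerate}[(a)]
\item $\lambda(U)\ge3/4$, this eigenvalue is simple, and the rest of the spectrum lies below $\lambda(U)-\delta$;
\item $\Im Z(U)\ge\delta$;
\item if $U\in\mathcal K$ and $\Re Z(U)=0$, then $U\in\mathcal K_0$.
\end{enumerate}
For (c), it suffices that $\mathcal N$ avoid the closed set $\{U\in\mathcal K:|\Theta-\pi/2|\ge\pi\}$.

We now add a mirror image of the potential. Let $d$ range over the unbounded set on which
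$$
\eps:=Y(2d)\quad\text{is real and positive.}
$$
Thus $\eps$ is of order $d^{-(N-1)/2}e^{-2ad}$. We write
$$
\Omega=\{x_1<d\},\quad x^*=(2d-x_1,x'),\quad g^*(x)=g(x^*),\quad\rho(x)=\min\{|x|,|x^*|\}.
$$
Let $\mathcal N_d$ be the set of $U\in\mathcal N$ that vanish outside $\Omega$. In the rest of this section, all estimates hold as $d\to\infty$, uniformly in $U\in\mathcal N_d$.

If $g_1,g_2$ are real and $O(e^{-(b+\eta)|x|})$, we may apply Lemma \ref{far} with $r=2d$ to the convolution of $g_1$ with $g_2(x_1,-x')$. The amplitude of this convolution is $A(g_1)A(g_2)$. Taking the parity of the kernels into account, we obtain
\begin{align}
\la g_1,G*g_2^*\ra&=\eps\Re[A(g_1)A(g_2)]+o(\eps),\label{int0}\\
\la g_1,\partial_1G*g_2^*\ra&=\eps\Re[\kappa A(g_1)A(g_2)]+o(\eps),\label{int1}\\
\la g_1,Dg_2^*\ra&=-\tfrac12d\eps\Im[A(g_1)A(g_2)]+o(d\eps).\label{int2}
\end{align}

For $U\in\mathcal N_d$ let $V=U+U^*$. On the functions $(h\pm h^*)/\sqrt2$, with $h\in L^2(\Omega)$, the operator $K(V)$ acts as
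$$
K_\pm=K(U)\pm R,\qquad Rh:=\sqrt U\,G*(\sqrt Uh)^* .
$$
Since $|x|+|y|+|x-y^*|\ge2d$, we have $\|R\|\le Ce^{-\eta d}$. So the largest eigenvalue $\lambda_\pm$ of $K_\pm$ is simple, and it has a real normalized eigenfunction $h_\pm=h_U+o(1)$. The rest of the spectrum of $K(V)$ lies below $\min\lambda_\pm-\delta/2$. We put
$$
g_\pm=\sqrt U\,h_\pm,\qquad H_\pm=\frac{h_\pm\pm h_\pm^*}{\sqrt2},\qquad\Phi_\pm=L^{-1}(\sqrt VH_\pm),\qquad m=\la\Phi_+,\partial_1\Phi_-\ra .
$$
The next lemma expresses the shift by a quarter of a period described in the Introduction.

\begin{lem}\label{split}
We have $|g_\pm|\le Ce^{-(b+\eta)|x|}$, $A(g_\pm)=A(g_U)+o(1)$ and
$$
\lambda_\pm=\lambda(U)\pm\eps\Re Z(U)+o(\eps),\qquad m=\tfrac12d\eps\,\Im Z(U)+o(d\eps).
$$
\end{lem}

\begin{proof}
We start with a general remark. Let $\lambda\ge1/2$ and let $h$ be bounded in $L^2(\Omega)$. Then
\begin{equation}\label{gain}
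|\lambda h-K_\pm h|\le C\sqrt Ue^{-b|x|}\quad\Longrightarrow\quad|\sqrt Uh|\le C'e^{-(b+\eta)|x|}.
\end{equation}
Indeed, let $g=\sqrt Uh$ and $w=G*(g\pm g^*)$. Since $K_\pm h=\sqrt Uw$, we have $|g|\le CU(|w|+e^{-b|x|})$. Lemma \ref{decay} gives $|w|\le Ce^{-b\rho}$, and $\rho=|x|$ in $\Omega$. This proves \eqref{gain}. The first two assertions follow by taking $h=h_\pm$.

In $\Omega$ we have $|x^*|\ge d$ and $|x|+|x^*|\ge2d$. Thus, by \eqref{gU},
$$
\|Rh_U\|_2^2=\int U|w_U^*|^2\le Ce^{-2\eta d}\int_{|y|\ge d}e^{-(2b-\eta)|y|}\,dy\le Cd^{N-1}e^{-(2a+\eta/2)d}=o(\eps).
$$
Because of the spectral gap, Temple's inequality gives $\lambda_\pm=\lambda(U)\pm\la h_U,Rh_U\ra+O(\|Rh_U\|_2^2)$. The expansion of $\lambda_\pm$ now follows from \eqref{int0}.

Since $D$ anticommutes with the reflection, we have
$$
m=\la\sqrt VH_+,D\sqrt VH_-\ra=\la g_+,Dg_-\ra-\la g_+,Dg_-^*\ra .
$$
In view of \eqref{int2}, it suffices to prove that $\la g_+,Dg_-\ra=O(\eps)$. The function $\chi=\sqrt UDg_+$ satisfies $|\chi|\le C\sqrt Ue^{-b|x|}$. It is orthogonal to $h_+$, because $D$ is antisymmetric. By the spectral gap, the equation $(\lambda_--K_+)h=\chi$ has a real solution $h\perp h_+$ with $\|h\|_2\le C$. We can apply \eqref{gain} to $h$, and \eqref{int0} gives
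$$
\la g_+,Dg_-\ra=-\la\chi,h_-\ra=-\la h,(K_--K_+)h_-\ra=2\la\sqrt Uh,G*g_-^*\ra=O(\eps).
$$
This ends the proof.
\end{proof}

Next we switch on the velocity, which is now a scalar. Let
$$
v=\eps^2,\qquad0\le\mu\le v^2,\qquad\tilde L=\Delta^2-\mu\Delta+iv\partial_1+1 .
$$
The operator $\tilde L$ is self-adjoint and positive. Its inverse has kernel
$$
\tilde G=G*\sum_{j\ge0}(\mu\Delta G-iv\partial_1G)^{*j}.
$$
So $\tilde G$ and its derivatives of order at most three are uniformly bounded in the norm $\|\cdot\|_*$. Moreover $\tilde L^{-1}=L^{-1}-ivD+O(v^2)$ as operators from $L^2$ to $H^2$. We denote by $\Lambda(U)$ the \emph{second} largest eigenvalue of $\tilde K=\sqrt V\tilde L^{-1}\sqrt V$.

\begin{lem}\label{second}
For large $d$, the eigenvalue $\Lambda(U)$ is simple and
\begin{equation}\label{Lambda}
\Lambda(U)=\lambda(U)-\eps|\Re Z(U)|+o(\eps).
\end{equation}
It has a normalized eigenfunction $H$ with $H^*=\bar H$ and
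\begin{equation}\label{H}
H=\alpha H_++i\beta H_-+O(v)\ \text{ in }L^2,\qquad\alpha>0>\beta,\qquad\alpha^2+\beta^2=1+O(v^2).
\end{equation}
\end{lem}

\begin{proof}
In the orthonormal basis $(H_+,iH_-)$, the compression of $\tilde K$ to the span of these two vectors is
$$
\begin{pmatrix}\lambda_+&vm\\ vm&\lambda_-\end{pmatrix}+O(v^2).
$$
The coupling with the orthogonal complement is $O(v)$, and the spectral gap is of order one. By the min-max principle, the two largest eigenvalues of $\tilde K$ are
$$
\tfrac12(\lambda_++\lambda_-)\pm\sqrt{\tfrac14(\lambda_+-\lambda_-)^2+v^2m^2}+O(v^2).
$$
By (b) and Lemma \ref{split}, we have $m>0$ and $v=o(m)$. Therefore $\Lambda$ is simple, $\lambda_++\lambda_--2\Lambda>0$, and \eqref{Lambda} holds.

The antiunitary involution $H\mapsto\bar H^*$ commutes with $\tilde K$, so we can choose an eigenfunction $H$ that it fixes. It also fixes $H_+$ and $iH_-$. Hence the components $\alpha,\beta$ of $H$ along these vectors are real. The remaining component is $O(v)$, by the spectral gap. Thus
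$$
(\lambda_+-\Lambda)\alpha+vm\beta=O(v^2),\qquad vm\alpha+(\lambda_--\Lambda)\beta=O(v^2).
$$
Multiply these relations by $\beta$ and $\alpha$ respectively, and add them. We get
$$
(\lambda_++\lambda_--2\Lambda)\alpha\beta=-vm+O(v^2)<0 .
$$
So $\alpha\beta<0$, and we replace $H$ by $-H$ if necessary.
\end{proof}

\section{Existence of travelling waves, proof of Theorem \ref{main}}\label{existence}

Theorem \ref{main} will follow by scaling from the next statement.

\begin{prop}\label{construction}
Let $d_n\to\infty$ with $\eps_n=Y(2d_n)>0$, and let $v_n=\eps_n^2$. Assume that $0\le\mu_n\le v_n^2$ and $0\le p_n-p\le v_n^2$. Along a subsequence, there are solutions $u_n$ of
\begin{equation}\label{eqn}
\Delta^2u_n-\mu_n\Delta u_n+iv_n\partial_1u_n+u_n=|u_n|^{p_n-2}u_n
\end{equation}
and there is $\ph\in\mathcal G_0$ such that
$$
\|u_n-e^{-i\pi/4}\ph-e^{i\pi/4}\ph^*\|\to0,\qquad e_1\cdot P(u_n)=-d_n\eps_n\big(|A(f_\ph)|^2+o(1)\big).
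$$
The derivatives of $u_n$ of order at most three are $O(e^{-b\rho})$. If $N\ne3$, then $u_n$ can be taken radial in $x'$.
\end{prop}

\begin{proof}
We often omit the index $n$. Let $q_n=p_n/(p_n-2)$ and
$$
J_n(U):=\Lambda(U)-\frac1{q_nB}\int U^{q_n},\qquad U\in\mathcal N_d .
$$
This functional is upper semicontinuous on a compact set. By \eqref{Lambda} and the bound $U\le W$,
\begin{equation}\label{Jn}
J_n(U)=J(U)-\eps|\Re Z(U)|+o(\eps)\quad\text{uniformly on }\mathcal N_d .
\end{equation}
We divide the argument into four steps.

\medskip
\noindent{\bf Step 1: the maximizers approach $\mathcal K_0$.} Take $\ph_0\in\mathcal G_0$ and let $U^0_n=|\ph_0|^{p-2}\mathbf 1_\Omega$. This sequence converges to a point of $\mathcal K_0$. So $U_n^0\in\mathcal N_d$ for large $n$, and $\Re Z(U_n^0)\to0$. Using $\ph_0$ as a test function and $pb>2a$, we get
$$
\lambda(U^0_n)\ge\frac1B\int_\Omega|\ph_0|^p=1-o(\eps).
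$$
Hence $J_n(U_n^0)\ge1-1/q-o(\eps)$. Let $U_n$ maximize $J_n$ on $\mathcal N_d$. By \eqref{Jn},
$$
\big(1-\tfrac1q-J(U_n)\big)+\eps|\Re Z(U_n)|\le o(\eps).
$$
Both terms on the left are nonnegative. Every limit point of $(U_n)$ therefore lies in $\mathcal K\cap\{\Re Z=0\}$, and so in $\mathcal K_0$ by (c). Along a subsequence, $U_n\to|\ph|^{p-2}$ with $\ph\in\mathcal G$ and $\Theta(\ph)=\pi/2$. In particular, $U_n$ lies in the interior of $\mathcal N$ relative to $\mathcal V$ for large $n$, and $\Lambda=\Lambda(U_n)\to1$. We choose the signs so that $w_{U_n}\to\ph/\sqrt B$.

\medskip
\noindent{\bf Step 2: the Euler--Lagrange equation.} Let $V=U_n+U_n^*$, let $H$ be given by Lemma \ref{second}, and set
$$
u=\sqrt{2B/\Lambda}\;\tilde L^{-1}(\sqrt VH).
$$
Then $\tilde Lu=Vu/\Lambda$, $\la u,\tilde Lu\ra=2B$ and $u^*=\bar u$. By Lemma \ref{decay} and the bounds on $\tilde G$, the function $u$ and its derivatives of order at most three are $O(e^{-b\rho})$. By \eqref{H}, we have in $H^2$
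\begin{equation}\label{uexp}
u=\sqrt{2B/\Lambda}\,(\alpha\Phi_++i\beta\Phi_-)+O(v)=(\alpha+i\beta)\ph+(\alpha-i\beta)\ph^*+o(1).
\end{equation}
Let $U\in\mathcal V$ vanish outside $\Omega$. By Step 1, $U_n+t(U-U_n)\in\mathcal N_d$ for small $t\ge0$. The corresponding operator $\tilde L^{-1/2}V\tilde L^{-1/2}$ is affine in $t$ and $\Lambda$ is a simple eigenvalue. Differentiating $J_n$ at $t=0$ gives
$$
\int_\Omega(U-U_n)\big(|u|^2-U_n^{q_n-1}\big)\le0 .
$$
Since $U$ is arbitrary, we conclude that
\begin{equation}\label{EL}
U_n=\min\{W,|u|^{p_n-2}\}\quad\text{in }\Omega .
\end{equation}

\medskip
\noindent{\bf Step 3: removing the constraint $U\le W$.} By \eqref{uexp} and the $C^1$ bound, $|u|\to|\ph|$ locally uniformly. Since $(p-2)b>2\eta$, the uniform decay improves this to
\begin{equation}\label{weighted}
\sup_\Omega e^{\eta|x|}\big||u|^{p_n-2}-|\ph|^{p-2}\big|\to0 .
\end{equation}
Choose $z=(0,z')$ such that $\ph(\cdot+z)\in\mathcal G_0$. For large $n$, \eqref{W}, \eqref{EL} and \eqref{weighted} give
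$$
U_n(\cdot+z)\le|u(\cdot+z)|^{p_n-2}<W\quad\text{in }\Omega .
$$
So $U_n(\cdot+z)$ belongs to $\mathcal V$. It converges to a point of $\mathcal K_0$, hence it belongs to $\mathcal N_d$ for large $n$. As $J_n$ is invariant under translations in $x'$, it is again a maximizer. We replace $U_n,u,\ph$ by their translates and apply \eqref{EL} once more. This time it gives $U_n=|u|^{p_n-2}$ in $\Omega$, that is, $V=|u|^{p_n-2}$ in $\R^N$. Therefore $u_n=\Lambda^{-1/(p_n-2)}u$ solves \eqref{eqn}.

\medskip
\noindent{\bf Step 4: the phase and the momentum.} We compute in two ways the force between the bumps,
$$
\mathcal F:=\Re\int_\Omega\sqrt V\bar H\;\partial_1\tilde L^{-1}(\sqrt VH).
$$
By Step 3 the integrand has an exact derivative as its real part, and
$$
\mathcal F=\frac1{2Bp_n}\int_{\{x_1=d\}}|u|^{p_n}\,dx'=O(d^{N-1}e^{-pbd})=o(\eps).
$$
On the other hand, we can insert \eqref{H}. Using $\la g_\pm,\partial_1G*g_\pm\ra=0$ and \eqref{int1}, we find
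$$
\mathcal F=\frac{\alpha^2}2\la g_+,\partial_1G*g_+^*\ra-\frac{\beta^2}2\la g_-,\partial_1G*g_-^*\ra+O(v)
=\frac\eps2(\alpha^2-\beta^2)\Re[\kappa Z(U_n)]+o(\eps).
$$
Now $Z(U_n)\to i|A(f_\ph)|^2/B\ne0$ and $\Re(i\kappa)\ne0$. Hence $\alpha^2-\beta^2\to0$. By \eqref{H}, this means that $\alpha\to1/\sqrt2$ and $\beta\to-1/\sqrt2$. The profile of $u_n$ follows from \eqref{uexp}. Finally, \eqref{uexp} and Lemma \ref{split} give
$$
e_1\cdot P(u)=\frac{4B}\Lambda\alpha\beta m+O(v)=-d\eps\big(|A(f_\ph)|^2+o(1)\big).
$$

If $N\ne3$, the elements of $\mathcal G_0$ are radial in $x'$. We can then maximize $J_n$ among potentials that are radial in $x'$. Since $\Lambda$ is simple, $|u|$ is radial in $x'$ and \eqref{EL} still holds. In Step 3 we have $z=0$. The average of $u$ over $O(N-1)$ is an eigenfunction for $\Lambda$, and it is nonzero by \eqref{uexp}. So $u$ is a multiple of this average.
\end{proof}

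\begin{proof}[Proof of Theorem \ref{main}]
For the solutions of Proposition \ref{construction}, formula \eqref{EQ} reads
$$
N(p_n-2)E(u_n)=-d_n\eps_n^3\big(|A(f_\ph)|^2+o(1)\big)+O(\eps_n^4).
$$
Also $\|u_n\|_2^2\to2M$. The sequences in that proposition are arbitrary. Arguing by contradiction, we deduce the following for each $\tau>0$. There is $d$, with $\eps=Y(2d)>0$, such that whenever
$$
0\le\tilde\mu\le\eps^4,\qquad0\le2\sigma-8/N\le\eps^4,
$$
equation \eqref{tw} with parameters $(\gamma,\mu,v,\omega)=(1,\tilde\mu,\eps^2e_1,1)$ has a solution $\tilde u$ with energy $\tilde E\le-\eps^3$ and with $|\|\tilde u\|_2^2-2M|<\tau$. This solution has the decay and the symmetry stated in the proposition.

We fix such a $d$ for $\tau=1$, and we choose $\sigma_N\in(4/N,4/N+\eps^4/2)$ with $\sigma_NN<4^*$. Given $\gamma$ and $\mu$, the number $\tilde\mu=\mu/\sqrt{\gamma\omega}$ is at most $\eps^4$ for large $\omega$. Then
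$$
u_\omega(x)=\omega^{\frac1{2\sigma}}\tilde u\big((\omega/\gamma)^{1/4}x\big)
$$
solves \eqref{tw} with $v=\gamma^{1/4}\omega^{3/4}\eps^2e_1$. Moreover
$$
E(u_\omega)=\gamma^{\frac N4}\omega^{1+\frac1\sigma-\frac N4}\tilde E,\qquad\|u_\omega\|_2^2=\gamma^{\frac N4}\omega^{\frac1\sigma-\frac N4}\|\tilde u\|_2^2 .
$$
The first exponent of $\omega$ is positive. The second is negative if $\sigma N>4$. If $\sigma N=4$ it is zero, and every $\tau>0$ is allowed. This proves the theorem.
\end{proof}

\section{The dispersive equation, proof of Theorem \ref{multi}}\label{dispersive}

We construct a solution that behaves for large times like a sum of rotated copies of one travelling wave. Multi-solitons made of excited states were obtained for the second order NLS at high speeds in \cite{CLC}, and for the Klein--Gordon equation in \cite{CM}. The argument below needs neither high speeds nor stability.

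\begin{proof}[Proof of Theorem \ref{multi}]
Let $(u,v,\omega)$ be given by Theorem \ref{main}, and write $\mathcal R=\{R_1,\dots,R_k\}$. After rotating $(u,v)$, we may assume that the vectors $v_j=R_jv$ are distinct. Set
$$
\mathcal H=\gamma\Delta^2-\mu\Delta+\omega,\quad F(z)=|z|^{2\sigma}z,\quad S_j(t,x)=u\big(R_j^{-1}(x-v_jt)\big),\quad\Sigma=\sum_jS_j .
$$
Let $\mathcal B_j(t)$ be the real linear operator of multiplication by $iF'(S_j(t))$. Then $\psi=e^{i\omega t}(\Sigma+w)$ solves \eqref{4nls} if
\begin{equation}\label{weq}
\mathcal Lw:=\Big(\partial_t+i\mathcal H-\sum_j\mathcal B_j\Big)w=\mathcal E(w):=iF(\Sigma+w)-\sum_j\big(iF(S_j)+\mathcal B_jw\big).
\end{equation}
All equations are understood in Duhamel form. Since $N\le3$, the space $H^2$ is an algebra and $F$ is of class $C^3$. So $F$ induces a $C^1$ map on $H^2$, whose derivative is uniformly continuous on bounded sets. The waves $S_j$ decay exponentially and move apart linearly. Hence, for some $\theta_0>0$,
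\begin{equation}\label{errors}
\Big\|F(\Sigma)-\sum_jF(S_j)\Big\|\le Ce^{-\theta_0t},\qquad\Big\|F'(\Sigma)-\sum_jF'(S_j)\Big\|\to0\quad\text{as }t\to\infty .
\end{equation}
For $\theta\in(0,\theta_0)$, let $X_T$ be the space of $w\in C([T,\infty);H^2)$ with finite norm $\sup_{t\ge T}e^{\theta t}\|w(t)\|$. On $X_T$, the operator $\partial_t+i\mathcal H$ has the inverse
$$
\mathcal Ih(t)=-\int_t^\infty e^{i(s-t)\mathcal H}h(s)\,ds,\qquad\|\mathcal I\|\le1/\theta .
$$
We shall use the following consequence of the dispersive estimates of \cite{BKS}. For $\tau\ne0$, the kernel of $e^{i\tau\mathcal H}$ is bounded, locally uniformly in $\tau$, and it tends to $0$ as $|x|\to\infty$.

\medskip
\noindent{\bf Step 1:} for a suitable $\theta$, each operator $\partial_t+i\mathcal H-\mathcal B_j$ has a right inverse $\mathcal I_j$ on $X_T$, bounded uniformly in $T$.

In the frame moving with velocity $v_j$, the linear equation is autonomous. Its generator is $\mathcal A=\mathcal A_0+\mathcal B_j(0)$, where $\mathcal A_0=-i\mathcal H+v_j\cdot\nabla$. Let $\chi=e^{-c|x|}$ with $c>0$. The map $\mathcal T:\phi\mapsto\chi e^{s\mathcal A_0}\phi$ is compact from $L^2$ to $L^2((0,1);L^2)$. Indeed, $\mathcal T\mathcal T^*$ has the bounded operator kernel $\chi e^{(s-s')\mathcal A_0}\chi$. This kernel is uniformly Hilbert--Schmidt away from $s=s'$, so $\mathcal T\mathcal T^*$ is a norm limit of Hilbert--Schmidt operators.

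The Duhamel formula and Gronwall's lemma give
$$
\|(e^{\mathcal A}-e^{\mathcal A_0})\phi\|\le C\int_0^1\|\mathcal B_j(0)e^{s\mathcal A_0}\phi\|\,ds .
$$
By the Leibniz rule and the compactness of $\mathcal T$, it follows that $e^{\mathcal A}-e^{\mathcal A_0}$ is compact on $H^2$. As $e^{\mathcal A_0}$ is unitary, the spectrum of the complexification of $e^{\mathcal A}$ is discrete off the unit circle. We choose $\theta\in(0,\theta_0)$ so that, for every $j$, this spectrum avoids the circle of radius $e^{-\theta}$. Let $\Pi$ be the Riesz projection associated with the interior of that circle. There is $\theta_1>0$ such that, for $t\ge0$,
$$
\|e^{t\mathcal A}\Pi\|\le Ce^{-(\theta+\theta_1)t},\qquad\|e^{-t\mathcal A}(1-\Pi)\|\le Ce^{(\theta-\theta_1)t}.
$$
In the moving frame, the required right inverse is
$$
\mathcal I_jh(t)=\int_T^te^{(t-s)\mathcal A}\Pi h(s)\,ds-\int_t^\infty e^{(t-s)\mathcal A}(1-\Pi)h(s)\,ds .
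$$

\medskip
\noindent{\bf Step 2:} if $l\ne j$, the norm of $\mathcal B_l\mathcal I\mathcal B_j$ on $X_T$ tends to $0$ as $T\to\infty$.

This norm is at most
$$
\sup_{t\ge T}\int_0^\infty e^{-\theta\tau}\big\|\mathcal B_l(t)e^{i\tau\mathcal H}\mathcal B_j(t+\tau)\big\|_{H^2\to H^2}\,d\tau .
$$
The operator norm in the integral is uniformly bounded. By the Leibniz rule, it is also controlled by the Hilbert--Schmidt norm on $L^2$ of $\chi(\cdot-v_lt)e^{i\tau\mathcal H}\chi(\cdot-v_j(t+\tau))$, provided $c$ is small. For fixed $\tau>0$ this tends to $0$ as $t\to\infty$, because the kernel vanishes at infinity. Dominated convergence ends this step.

\medskip
\noindent{\bf Conclusion.} We have $\mathcal I_j\mathcal B_j=\mathcal I\mathcal B_j(1+\mathcal I_j\mathcal B_j)$. A direct computation then gives
$$
\mathcal L\Big(\mathcal I+\sum_j\mathcal I_j\mathcal B_j\mathcal I\Big)=1-\sum_{l\ne j}\mathcal B_l\mathcal I\mathcal B_j(1+\mathcal I_j\mathcal B_j)\mathcal I .
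$$
By Step 2, $\mathcal L$ has a right inverse $\mathcal M$ on $X_T$, bounded uniformly for large $T$. Since $\mathcal L$ commutes with the action of $\mathcal R$, we may assume after averaging that $\mathcal M$ does too.

By \eqref{errors}, the norm of $\mathcal E(0)$ in $X_T$ and the Lipschitz constant of $\mathcal E$ on the unit ball of $X_T$ tend to $0$ as $T\to\infty$. So for large $T$, the map $\mathcal M\mathcal E$ is a contraction on the set of $\mathcal R$-invariant elements of that ball. Its fixed point solves \eqref{weq}. The solution $\psi$ is bounded in $H^2$ on $[T,\infty)$ and is $\mathcal R$-invariant. By conservation of energy,
$$
E(\psi)=\lim_{t\to\infty}E(\Sigma(t))=kE(u)<0 .
$$
A translation in time completes the proof.
\end{proof}

\section{Appendix}

The first lemma uses the conformal vector fields of the sphere in the second variation. This device is classical in the stability theory of minimal submanifolds and harmonic maps \cite{LaSi,Xi}.

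\begin{lem}\label{radial}
If $N\ge5$, every ground state is radial about some point.
\end{lem}

\begin{proof}
Let $\ph\in\mathcal G$. By minimality,
\begin{equation}\label{secvar}
\mathfrak q(w):=\|w\|^2-(p-1)\int|\ph|^{p-2}w^2\ge0\quad\text{for all real }w\in H^2\text{ with }\int f_\ph w=0 .
\end{equation}
We place the origin at a minimum point of $z\mapsto\int|x-z||\ph|^p\,dx$. With $r=|x|$, this gives $\int r^{-1}x|\ph|^p=0$. Consider the vector fields
$$
X_j=r\partial_j-x_j\partial_r,\qquad T_{ij}=x_i\partial_j-x_j\partial_i .
$$
They act only on the angular variables. Let $\mathbf w=(T_{ij}\ph)_{i<j}$. By Lemma \ref{gsdecay}, $T_{ij}\ph$ and $X_j\ph$ belong to $H^2$; near $0$, the second derivatives of $X_j\ph$ are $O(1/r)$. Rotation invariance of the equation gives $\mathfrak q(T_{ij}\ph)=0$. Since $\operatorname{div}X_j=-(N-1)x_j/r$, we have $\int f_\ph X_j\ph=0$. Finally $\sum_j|X_j\ph|^2=|\mathbf w|^2$ pointwise. Thus \eqref{secvar} yields
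\begin{equation}\label{diff}
0\le\sum_j\mathfrak q(X_j\ph)-\sum_{i<j}\mathfrak q(T_{ij}\ph)=\sum_j\|\Delta X_j\ph\|_2^2-\|\Delta\mathbf w\|_2^2 .
\end{equation}

Write $\Delta=\Delta_r-r^{-2}\mathcal S$, where $\mathcal S\ge0$ is the Laplacian of the unit sphere. Its eigenvalues are $s_\ell=\ell(\ell+N-2)$. Let $h$ be a homogeneous harmonic polynomial of degree $\ell\ge1$, normalized in $L^2(\mathbb S^{N-1})$, and let $n=2\ell+N-2$. On the sphere,
$$
X_jh=\frac{\ell+N-2}n\,\partial_jh-\ell\Big(x_jh-\frac{|x|^2}n\partial_jh\Big).
$$
The two terms are harmonic, of degrees $\ell-1$ and $\ell+1$. We have $\sum_j\|\partial_jh\|_{L^2(\mathbb S^{N-1})}^2=\ell n$ and $\sum_j\|X_jh\|_{L^2(\mathbb S^{N-1})}^2=s_\ell$. So the squared norms of the two terms, summed over $j$, are $s_\ell(\ell+N-2)/n$ and $s_\ell\ell/n$. Also $s_{\ell\pm1}=s_\ell+1\pm n$. The operators $\sum_jX_j^*\mathcal S^kX_j$ commute with rotations, so they are scalar on each eigenspace of $\mathcal S$. We obtain
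$$
\sum_jX_j^*X_j=\mathcal S,\qquad\sum_jX_j^*\mathcal SX_j=\mathcal S^2-(N-3)\mathcal S,
$$
$$
\sum_jX_j^*\mathcal S^2X_j=\mathcal S^3-2(N-5)\mathcal S^2+(N-3)^2\mathcal S .
$$
On the other hand, $\sum_{i<j}T_{ij}^*\mathcal S^kT_{ij}=\mathcal S^{k+1}$. We expand the squares in \eqref{diff} and drop the nonpositive term with the factor $N-5$. This gives
$$
0\le2(N-3)\int\frac{\mathbf w\cdot\Delta_r\mathbf w}{r^2}+(N-3)^2\int\frac{|\mathbf w|^2}{r^4}.
$$
An integration by parts and Hardy's inequality show that
$$
-\int\frac{\mathbf w\cdot\Delta_r\mathbf w}{r^2}=\int\frac{|\partial_r\mathbf w|^2}{r^2}+(N-4)\int\frac{|\mathbf w|^2}{r^4}\ge\frac{N(N-4)}4\int\frac{|\mathbf w|^2}{r^4}.
$$
Since $N(N-4)/2>N-3$ for $N\ge5$, we conclude that $\mathbf w=0$.
\end{proof}

In dimension three we replace symmetry by explicit estimates.

\begin{lem}\label{three}
Proposition \ref{phase} holds for $N=3$.
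\end{lem}

\begin{proof}
Let $\ph\in\mathcal G$. Write $f=f_\ph$, $y=ax_1$ and $T(t)=\int e^{ty}|f|$. We shall prove that
\begin{equation}\label{goal}
\Re A(f)=\int fe^y\cos y\ne0\qquad\text{if }T(0)=2T(1).
\end{equation}
This suffices. Indeed, for any $\ph\in\mathcal G$, let $s(\ph)=\log(2T(1)/T(0))$. This is a continuous and even function of $\ph$. Applying \eqref{goal} to $\ph(\cdot+se_1/a)$, we see that $e^{-2(1+i)s}A(f)^2\notin(-\infty,0]$. We can then define $\Theta$ as $2s$ plus the principal argument of this number.

Here $p=14/3$, $B=7M/4$ and
$$
G(x)=G_0\,e^{-a|x|}\frac{\sin(a|x|)}{a|x|},\qquad G_0=\frac1{4\sqrt2\,\pi}.
$$
In particular $G\ge-G_0e^{-5\pi/4}/(\sqrt2\pi)\ge-G_0/200$. Testing \eqref{BM} with $e^{-|x|^2/2}$ gives
$$
M\le\pi^{3/2}\big(\tfrac{35}4(\tfrac73)^{3/2}\big)^{3/4}<74 .
$$
So the number $F_0=B^{5/8}M^{3/8}$ satisfies $G_0F_0<6$ and $F_0<5B/6$. By H\"older's inequality, $T(0)\le F_0$.

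\medskip
\noindent{\bf Step 1: the negative part of $f$ is small.} Write $f=f_+-f_-$ and $\theta=B^{-1}\int_{\{\ph<0\}}|\ph|^p$. Replacing $\ph$ by $-\ph$ if needed, we assume that $\theta\le1/2$. H\"older's inequality gives $\|f_-\|_1\le\theta^{5/8}F_0$ and $\|f_+\|_1\le(1-\theta)^{5/8}F_0$. By duality, $\la g,G*g\ra\le S^{-1}\|g\|_{14/11}^2$. Applying this to $f_\pm$, we get
$$
B=\la f,G*f\ra\le B\big((1-\theta)^{11/7}+\theta^{11/7}\big)+\frac{G_0F_0^2}{100}\big(\theta(1-\theta)\big)^{5/8}.
$$
Since $1-t^{4/7}\ge\frac47(1-t)$, we have $1-(1-\theta)^{11/7}-\theta^{11/7}\ge\frac87\theta(1-\theta)$. Also $G_0F_0^2<5B$. Hence $(\theta(1-\theta))^{3/8}\le7/160$. This implies $\theta<1/4000$, and so
\begin{equation}\label{neg}
G_0\|f_-\|_1<6\cdot4000^{-5/8}<1/25 .
\end{equation}

\medskip
\noindent{\bf Step 2: an exponential moment.} In polar coordinates, using $\sinh t\le e^t/2$,
$$
\|e^yG\|_{11/3}^{11/3}\le\frac3{11}G_0^{8/3}\int_0^\infty\Big|\frac{\sin t}t\Big|^{11/3}t\,dt\le\frac3{11}\Big(\frac12+\frac35\Big)G_0^{8/3}=\frac3{10}G_0^{8/3}.
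$$
Since $e^y\ph=(e^yG)*(e^yf)$, Young's inequality gives
\begin{equation}\label{moment}
T(11/3)=\|e^y\ph\|_{11/3}^{11/3}\le\tfrac3{10}G_0^{8/3}\,T(1)^{11/3}.
\end{equation}

\medskip
\noindent{\bf Conclusion.} Assume that $T(0)=2T(1)$, so that $G_0T(1)<3$. Consider the probability measure $d\nu=e^y|f|\,dx/T(1)$. By \eqref{moment},
$$
\int e^{-y}\,d\nu=2,\qquad\int e^{8y/3}\,d\nu\le\tfrac3{10}\,3^{8/3}<6 .
$$
For $t>0$ we have $1-\cos y\le y^2/2\le2(et)^{-2}e^{t|y|}$. We use $t=1$ for $y<0$ and $t=8/3$ for $y>0$, and obtain
$$
\int(1-\cos y)\,d\nu\le\frac2{e^2}\Big(2+\frac9{64}\cdot6\Big)<\frac45 .
$$
By H\"older's inequality, \eqref{moment} and \eqref{neg},
$$
\nu(\{f<0\})\le\frac{\|f_-\|_1^{8/11}\,T(11/3)^{3/11}}{T(1)}\le\big(G_0\|f_-\|_1\big)^{8/11}<\frac1{10}.
$$
Therefore $\Re A(f)/T(1)\ge\int\cos y\,d\nu-2\nu(\{f<0\})>0$. This proves \eqref{goal}.
\end{proof}

\end{document}
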